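\documentclass[a4paper,11pt,reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{url,paralist}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\SG}{\mathrm{SG}}
\DeclareMathOperator{\alt}{alt}

\begin{document}

\title[Circular colorings of odd Schrijver graphs]{Circular colorings of Schrijver graphs\\ of odd chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
We prove that the circular chromatic number of the Schrijver graph $\SG(n,k)$ is smaller than its chromatic number for every odd $n$ with $2k<n\le 4k-3$. This was previously known only for $n-2k=O(k^{1/3})$. More precisely, for odd $n$ the circular chromatic number is at most $n-2k+1+1/\lceil 2k/(n-2k+1)\rceil$. In the other direction, we derive from Fan's lemma that the two numbers agree for $n\ge 8k-6$. This determines, up to a factor of two, a threshold asked for by Hajiabolhassan and Zhu. Finally, we show that Chen's theorem on the circular chromatic number of Kneser graphs can fail once an exponentially small proportion of the vertices is deleted.
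\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular coloring} places the vertices of a graph $G$ on a circle so that adjacent vertices are at distance at least one. The least possible circumference is Vince's \emph{circular chromatic number} $\chi_c(G)$. It satisfies $\chi(G)-1<\chi_c(G)\le\chi(G)$, and a basic problem is to decide for which graphs $\chi_c(G)=\chi(G)$; see~\cite{Vince1988,Zhu2001}.

This problem has received particular attention for graphs whose chromatic number is governed by the Borsuk--Ulam theorem. The \emph{Kneser graph} $\KG(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as vertices, and two of them are adjacent if they are disjoint. The \emph{Schrijver graph} $\SG(n,k)$ is the subgraph induced by the \emph{stable} sets, that is, the sets that contain no two cyclically consecutive elements of~$[n]$. For $n\ge 2k$ both graphs have chromatic number $n-2k+2$, by the theorems of Lov\'asz~\cite{Lovasz1978} and Schrijver~\cite{Schrijver1978}. Chen~\cite{Chen2011} proved that $\chi_c(\KG(n,k))=n-2k+2$, as conjectured by Johnson, Holroyd, and Stahl~\cite{JHS1997}.

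Schrijver graphs behave differently, as the odd cycle $\SG(2k+1,k)$ shows. Lih and Liu~\cite{LihLiu2002} conjectured that $\chi_c(\SG(n,k))=n-2k+2$ for all $n$ from some threshold on. Hajiabolhassan and Zhu~\cite{HZ2003} proved this and asked: \emph{What is the least such threshold~$l(k)$?} Meunier~\cite{Meunier2005} and Simonyi and Tardos~\cite{ST2006} showed that equality holds for all even~$n$, so the question concerns odd~$n$. Simonyi and Tardos also showed that equality fails for odd $n$ once $n$ is at least of the order~$(n-2k)^3$. This gives $l(k)\ge 2k+\Omega(k^{1/3})$, and leaves open whether $l(k)=(2+o(1))k$. Our main result shows that it is not so.

\begin{thm}
\label{thm:main}
Let $k,m\ge 1$ and $n=2k+2m-1$, so that $\chi(\SG(n,k))=2m+1$. Then
\[
\chi_c(\SG(n,k))\le 2m+\frac{1}{\lceil k/m\rceil}.
\]
In particular, $\chi_c(\SG(n,k))\le\chi(\SG(n,k))-\frac12$ for every odd $n$ with $2k<n\le 4k-3$.
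\end{thm}

The bound is attained for $m=1$, where the graph is the cycle of length $2k+1$. It is also attained for $k=2$, where Lih and Liu~\cite{LihLiu2002} showed that $n=5$ is the only exception to equality. We complement Theorem~\ref{thm:main} as follows:

\begin{compactenum}[(a)]
\item We use Fan's lemma to show that $\chi_c(\SG(n,k))=n-2k+2$ for $n\ge 8k-6$; see Corollary~\ref{cor:schrijver}. The argument applies to Kneser graphs of general set systems; see Theorem~\ref{thm:fan-bound}.
\item It follows that for all $k\ge2$ we have
\[
4k-2\le l(k)\le 8k-6.
\]
Thus $l(k)-2k$ grows linearly in~$k$; see Corollary~\ref{cor:threshold}. We do not determine the exact value of~$l(k)$.
\item For odd $n\le 3k-2$ one can delete less than a $(2/3)^{n-2k+1}$ proportion of the vertices of $\KG(n,k)$ so that the chromatic number stays the same, while the circular chromatic number drops by at least~$\frac12$; see Theorem~\ref{thm:kneser}.
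\end{compactenum}

Our proof of Theorem~\ref{thm:fan-bound} resembles the method by which Frick and Wellner~\cite{FW2023} derive colorful Borsuk--Ulam theorems. They label the vertices of a barycentric subdivision by a rule that depends on the face being subdivided, and then apply Fan's lemma. In Section~\ref{sec:fan} we switch between three such rules. The first counts the sign changes of a face, as in the work of Ziegler~\cite{Ziegler2002}, Meunier~\cite{Meunier2011}, and Alishahi and Hajiabolhassan~\cite{AH2015}. The second counts sign changes along the circle of colors, which is the idea behind the even case in~\cite{Meunier2005,ST2006}. For odd $n$ these two rules need one label too many. The third rule saves this label by comparing a face with a fixed reference face. The closest antecedent of this step is the path of complete bipartite subgraphs found by Alishahi, Hajiabolhassan, and Meunier~\cite{AHM2017}.

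The proof of Theorem~\ref{thm:main} is elementary. Winding a layered graph several times around a circle goes back to Lam, Lin, Gu, and Song~\cite{LLGS2003}, who obtained a formula of the same shape for generalized Mycielskians of even cliques. Simonyi and Tardos used their result. The new point is that a set with $h$ candidate colors has only $h-1$ pairs of colors to avoid, and that stability keeps its candidates in different pairs.

The earlier arguments for equality at odd $n$ count vertices by means of the Hilton--Milner theorem. For Kneser graphs they give the threshold $2k^2(k-1)$; see~\cite{HZ2003}. Alishahi and Taherkhani~\cite{AT2018} extended them to large induced subgraphs of Kneser graphs, for $n$ large compared to~$k$.

\section{Preliminaries}

All graphs are finite. A \emph{circular $r$-coloring} of $G$ is a map $\varphi\colon V(G)\to\R/r\Z$ under which adjacent vertices have distance at least~$1$, and $\chi_c(G)$ is the infimum of all $r$ for which one exists. If $p\colon V(G)\to\Z/P\Z$ sends adjacent vertices to residues at cyclic distance at least~$q$, then $p/q$ is a circular $(P/q)$-coloring. For a family $\F$ of nonempty subsets of~$[n]$ we write $\KG(\F)$ for the graph on $\F$ in which disjoint sets are adjacent.

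A \emph{sign vector} is an element $x\in\{+,-,0\}^n$. We write $x^+$ and $x^-$ for the sets of its positive and negative coordinates, and $x\preceq y$ if $x^+\subseteq y^+$ and $x^-\subseteq y^-$. The nonzero sign vectors are the faces of the boundary of the $n$-dimensional crosspolytope. Their chains form its barycentric subdivision, a centrally symmetric triangulation of~$S^{n-1}$. We use Fan's lemma~\cite{Fan1952} in the following form; see~\cite[Thm.~3.1]{FW2023}.

\begin{thm}[Fan's lemma]
\label{thm:fan}
Label the vertices of a centrally symmetric triangulation of $S^{n-1}$ by $\pm1,\dots,\pm n$, so that antipodal vertices have opposite labels and no edge has opposite labels. Then for any signs $\varepsilon_1,\dots,\varepsilon_n$ some facet has the labels $\varepsilon_1\cdot1,\dots,\varepsilon_n\cdot n$.
\end{thm}

In particular, such a labeling must use the labels~$\pm n$.

For a word $w$ in the letters $+$ and $-$, let $\alt(w)$ be the number of its maximal constant blocks. This is also the length of a longest alternating subword. For a sign vector $x$ we define $\alt(x)$ by deleting the zeros. The next two lemmas are standard.

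\begin{lem}
\label{lem:word}
If $u$ is a nonempty subword of $w$ with $\alt(u)=\alt(w)$, then $u$ and $w$ begin with the same letter.
\end{lem}

\begin{proof}
Otherwise the first letter of $w$, followed by one letter from each block of~$u$, is an alternating subword of $w$ of length $\alt(w)+1$.
\end{proof}

\begin{lem}
\label{lem:stable}
~
\begin{compactenum}[(a)]
\item If $\alt(x)\ge 2k$, then both $x^+$ and $x^-$ contain a stable $k$-set.
\item Every proper subset of $[n]$ with at least $2k-1$ elements contains a stable $k$-set.
\end{compactenum}
\end{lem}

\begin{proof}
For~(a) take $2k$ coordinates with alternating signs. The positive ones and the negative ones separate each other in the cyclic order. For~(b) note that the subset induces a disjoint union of paths in the $n$-cycle, and take the larger side of a bipartition.
\end{proof}

\section{Proof of the upper bound for the circular chromatic number}
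\label{sec:construction}

Throughout this section $n=2k+2m-1$ with $k,m\ge1$, and $q\ge1$ is an integer with
\begin{equation}
\label{eq:q}
m(q-1)<k.
\end{equation}
Let $D=\{1,\dots,2m\}$ and $E=\{2m+1,\dots,n\}$. Let $B$ be the set of odd elements of~$E$, and $A$ the set of even elements of~$E$. Thus $|A|=k-1$ and $|B|=k$. For a $k$-set $S\subseteq[n]$ put
\[
a(S)=|S\cap A|,\qquad b(S)=|S\cap B|,\qquad h(S)=|S\cap D|,
\]
so that $a(S)+b(S)+h(S)=k$.

Fix a bijection $\gamma\colon D\to[2m]$. We call the numbers $\gamma(i)$ for $i\in S\cap D$ the \emph{candidate colors} of~$S$. Suppose that every $k$-set meeting $D$ receives one of its candidate colors, and that $B$ receives an extra color. This is always a proper coloring. We will choose the candidates so that this coloring can be compressed to a shorter circle.

For $c\in[2m]$ define
\[
\lambda(S,c)=\begin{cases}2b(S)+1&\text{if $c$ is odd,}\\ 2a(S)+2&\text{if $c$ is even.}\end{cases}
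\]
Note that $\lambda(S,c)$ has the same parity as~$c$. We say that a candidate color $c$ of $S$ is \emph{safe} for $S$ if none of the $q-1$ numbers $c+2m\ell$ with $0\le\ell\le q-2$ belongs to the set
\begin{equation}
\label{eq:forbidden}
\{\lambda(S,c)+2j\ :\ 0\le j\le h(S)-2\}.
\end{equation}
This set has $h(S)-1$ elements, and it is empty if $h(S)=1$.

\begin{lem}
\label{lem:winding}
Let $\F$ be a family of $k$-subsets of $[n]$ in which every member other than $B$ has a safe candidate color. Then $\chi_c(\KG(\F))\le 2m+\frac1q$.
\end{lem}

\begin{proof}
For each $S\in\F\setminus\{B\}$ choose a safe candidate color $c(S)$, and write $\lambda(S)=\lambda(S,c(S))$. Let $\ell(S)$ be the least $\ell\in\{0,\dots,q-2\}$ with $c(S)+2m\ell\ge\lambda(S)$. If there is no such~$\ell$, let $\ell(S)=q-1$. Put $\tau(S)=c(S)+2m\ell(S)$. The numbers $\tau(S)$ and $\lambda(S)$ have the same parity. Hence safety gives
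\begin{equation}
\label{eq:safe}
\tau(S)\ge\lambda(S)+2h(S)-2\qquad\text{whenever }\ell(S)\le q-2.
\end{equation}

We claim that for disjoint $S,T\in\F\setminus\{B\}$ with $c(T)\equiv c(S)+1\pmod{2m}$ we have
\begin{equation}
\label{eq:step}
\tau(T)\le\tau(S)+1.
\end{equation}
If $\ell(S)=q-1$, then $\tau(T)\le c(T)+2m(q-1)\le\tau(S)+1$. So let $\ell(S)\le q-2$. If $c(S)$ is odd, then $c(T)$ is even, and disjointness gives
\[
a(T)\le k-1-a(S)=b(S)+h(S)-1.
\]
If $c(S)$ is even, then $c(T)$ is odd, and disjointness gives
\[
b(T)\le k-b(S)=a(S)+h(S).
\]
In both cases $\lambda(T)\le\lambda(S)+2h(S)-1$, and so $\lambda(T)\le\tau(S)+1$ by~\eqref{eq:safe}. The number $\tau(S)+1$ has the form $c(T)+2m\ell$ with $0\le\ell\le q-1$. By the definition of $\ell(T)$ we get $\ell(T)\le\ell$, which proves~\eqref{eq:step}.

Let $P=2mq+1$, and define
\[
p(B)=0,\qquad p(S)=c(S)\,q-\ell(S)\quad\text{for }S\ne B.
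\]
The sets of color $c$ are mapped into the interval $[(c-1)q+1,\,cq]$. We have to check that disjoint sets are mapped to residues at distance at least $q$ in~$\Z/P\Z$.

First let $S,T\in\F\setminus\{B\}$ be disjoint. Their colors differ, say $c(S)<c(T)$. If $c(T)\ge c(S)+2$, then $p(T)-p(S)\ge q$ by the position of the intervals. If $c(T)=c(S)+1$, then \eqref{eq:step} says that $\ell(T)\le\ell(S)$, and so
\[
p(T)-p(S)=q+\ell(S)-\ell(T)\ge q.
\]
The other arc between $p(S)$ and $p(T)$ has length $P+p(S)-p(T)$. By the position of the intervals this is at least~$q$, except possibly if $c(S)=1$ and $c(T)=2m$. In that case \eqref{eq:step}, with the roles of $S$ and $T$ exchanged, says that $\ell(S)\le\ell(T)+1$. Therefore
\[
P+p(S)-p(T)=q+1+\ell(T)-\ell(S)\ge q.
\]

Now let $T\in\F$ be disjoint from~$B$, so that $b(T)=0$. We need $q\le p(T)\le P-q$. The first inequality is clear for $c(T)\ge2$. If $c(T)=1$, then $\lambda(T)=1$, so $\ell(T)=0$ and $p(T)=q$. The second inequality is clear for $c(T)\le 2m-1$. Let $c(T)=2m$, and suppose that $\ell(T)\le q-2$. Then \eqref{eq:safe} gives
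\[
2m(q-1)\ge\tau(T)\ge 2a(T)+2h(T)=2k,
\]
contrary to~\eqref{eq:q}. Hence $\ell(T)=q-1$ and $p(T)=P-q$.
\end{proof}

It remains to choose $\gamma$ so that stable sets have safe colors. Call two colors \emph{partners} if their sum is congruent to $2k-1$ modulo~$2m$. Partners have different parity, so this splits $[2m]$ into $m$ pairs.

\begin{lem}
\label{lem:partners}
Let $S$ be a $k$-set that meets~$D$. The candidate colors that are not safe for $S$ lie in at most $h(S)-1$ pairs of partners.
\end{lem}

\begin{proof}
Write $a,b,h$ for $a(S),b(S),h(S)$, and let $U=\{2b+1+2j : 0\le j\le h-2\}$. An odd color that is not safe is congruent modulo $2m$ to an element of~$U$. An even color that is not safe is congruent to $2a+2+2j$ for some $0\le j\le h-2$. Since $k=a+b+h$, its partner is congruent to
\[
2k-1-(2a+2+2j)=2b+1+2(h-2-j)\in U.
\]
So the odd color of every pair in question is congruent to one of the $h-1$ elements of~$U$.
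\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $q=\lceil k/m\rceil$ satisfies~\eqref{eq:q}. For $i\in[m]$ let $\gamma(2i-1)=2i-1$, and let $\gamma(2i)$ be the partner of $2i-1$. This defines a bijection $\gamma\colon D\to[2m]$.

Let $S$ be a stable $k$-set. The set $E$ consists of $2k-1$ consecutive integers, so $S\subseteq E$ implies $S=B$. Otherwise $h(S)\ge1$. Since $S$ contains at most one element of each set $\{2i-1,2i\}$, its candidate colors lie in $h(S)$ different pairs of partners. By Lemma~\ref{lem:partners} one of them is safe. Lemma~\ref{lem:winding} now gives $\chi_c(\SG(n,k))\le 2m+\frac1q$. Finally, $q\ge2$ if and only if $m\le k-1$, that is, $n\le 4k-3$.
\end{proof}

\begin{ex}
For $k=3$ and $m=2$ the proof places the thirty vertices of $\SG(9,3)$ on $\Z/9\Z$ as follows. We write $579$ for $\{5,7,9\}$.
\[
\begin{array}{c|l@{\qquad}c|l}
0&579 & 5&357,\ 359,\ 379\\
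1&135,\ 137,\ 147,\ 157,\ 158 & 6&136,\ 138,\ 358,\ 368,\ 369\\
2&168 & 7&268\\
3&146,\ 148,\ 246,\ 248,\ 468,\ 469 & 8&247,\ 249,\ 257,\ 258,\ 259,\ 269,\ 279\\
4&479
\end{array}
\]
Sets in equal or cyclically consecutive positions intersect. Thus $\chi_c(\SG(9,3))\le\frac92$, while $\chi(\SG(9,3))=5$.
\end{ex}

\begin{rem}
The proof never uses that $1$ and $n$ are consecutive. Hence Theorem~\ref{thm:main} also holds for the larger graph of \emph{almost stable} $k$-sets~\cite{Meunier2011}, which may contain both $1$ and~$n$. The theorem also shows that $\chi(\SG(n,k))-\chi_c(\SG(n,k))$ tends to $1$ along any sequence with $n$ odd and $n/k\to2$.
\end{rem}

\section{Fan's lemma and the threshold}
\label{sec:fan}

We now show that no compression is possible once $n$ is about twice as large as in Theorem~\ref{thm:main}. We work with a general set system.

\begin{thm}
\label{thm:fan-bound}
Let $\F$ be a family of nonempty subsets of $[n]$, and let $1\le s<n$. Assume the following:
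\begin{compactenum}[(i)]
\item If $\alt(x)>s$, then both $x^+$ and $x^-$ contain a member of~$\F$.
\item Whenever $n-1$ of the elements of $[n]$ are split into four possibly empty parts, some part contains a member of~$\F$.
\end{compactenum}
Then $\chi_c(\KG(\F))\ge n-s+1$.
\end{thm}

We first set up some notation. Fix a circular $r$-coloring $\varphi$ of $\KG(\F)$. A set $S\in\F$ \emph{belongs} to a sign vector $x$ if $S\subseteq x^+$ or $S\subseteq x^-$. We then write $x(S)=+1$ or $x(S)=-1$, respectively, and we mark the point $\varphi(S)$ with the sign~$x(S)$. Sets with opposite signs are disjoint. So no point is marked with both signs, and points with opposite marks have distance at least one. In particular, an arc along which the marks change sign $g$ times has length at least~$g$.

Let $w(x)$ be the word obtained by reading the marks in increasing order along~$[0,r)$. If $x\preceq y$, then $w(x)$ is a subword of~$w(y)$.

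Suppose that $r<2m+1$ for an integer $m\ge1$. We call $x$ \emph{full} if $\alt(w(x))\ge 2m$. The number of sign changes around the whole circle is even and at most~$r$, so for a full vector it is exactly~$2m$. If $x$ is full and $x\preceq y$, then $-x$ and $y$ are full. The next lemma says that two full vectors have a well-defined relative orientation as soon as one set belongs to both.

\begin{lem}
\label{lem:relative}
Let $r<2m+1$, and let $x$ and $y$ be full. If $S$ and $T$ both belong to $x$ and to~$y$, then $x(S)y(S)=x(T)y(T)$.
\end{lem}

\begin{proof}
If $\varphi(S)=\varphi(T)$, then $x(S)=x(T)$ and $y(S)=y(T)$. Otherwise, consider the positively oriented closed arc from $\varphi(S)$ to~$\varphi(T)$. Let $g_x$ and $g_y$ be the numbers of sign changes of the marks of $x$ and of $y$ along this arc. The arc has length at least~$g_x$. Along the closed arc from $\varphi(T)$ to $\varphi(S)$ the marks of $y$ change sign $2m-g_y$ times. Therefore
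\[
g_x+(2m-g_y)\le r<2m+1,
\]
and so $g_x\le g_y$. By symmetry $g_x=g_y$. Since $x(S)x(T)=(-1)^{g_x}$ and $y(S)y(T)=(-1)^{g_y}$, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:sign}
Let $r<2m+1$, and assume condition~(ii) of Theorem~\ref{thm:fan-bound}. Then there is a function $\varepsilon$ from the full vectors to $\{+1,-1\}$ such that $\varepsilon(-x)=-\varepsilon(x)$, and such that $\varepsilon(x)=\varepsilon(y)$ whenever $x\preceq y$.
\end{lem}

\begin{proof}
We may assume that there is a full vector. By filling in its zeros we obtain a full vector $z$ without zeros, which we fix.

Let $y$ be a full vector with at most one zero. The four sets $y^{\pm}\cap z^{\pm}$ cover at least $n-1$ elements. By~(ii) some $S\in\F$ belongs to both $y$ and~$z$. Put $\delta(y)=y(S)z(S)$. By Lemma~\ref{lem:relative} this does not depend on~$S$. Clearly $\delta(-y)=-\delta(y)$.

Now let $x$ be any full vector. We claim that $\delta$ is constant on the vectors $y\succeq x$ without zeros. Any two such vectors are connected by changing one coordinate at a time among the zeros of~$x$. So it suffices to consider $y$ and $y'$ that differ in a single coordinate. Replacing this coordinate by zero gives a vector $u\succeq x$, which is full and has exactly one zero. Choose a set $S$ that belongs to $u$ and to~$z$. Then $S$ belongs to $y$ and to~$y'$, with $y(S)=u(S)=y'(S)$. Hence $\delta(y)=\delta(y')$.

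Define $\varepsilon(x)$ to be this constant value. Both required properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan-bound}]
Let $N=n-s+1$. Condition~(i), applied to a vector with $n$ alternating signs, shows that $\KG(\F)$ has an edge. This settles the case $N=2$. Let $N\ge3$, and suppose that $\KG(\F)$ has a circular $r$-coloring with $r<N$. If $\alt(x)>s$, then $\alt(w(x))\ge2$ by~(i). We label each nonzero sign vector $x$ by one of three rules.

\begin{compactenum}[(1)]
\item If $\alt(x)\le s$, the label is $\pm\alt(x)$, with the sign of the first nonzero entry of~$x$.
\item If $\alt(x)>s$ and $\alt(w(x))\le N-2$, the label is $\pm\bigl(s-1+\alt(w(x))\bigr)$, with the sign of the first letter of~$w(x)$.
\item If $\alt(x)>s$ and $\alt(w(x))\ge N-1$, the label is $\pm(n-1)$. For even $N$ we take the sign of the first letter of~$w(x)$. For $N=2m+1$ the vector $x$ is full, and we take the sign $\varepsilon(x)$ from Lemma~\ref{lem:sign}.
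\end{compactenum}

The absolute values of the labels lie in $[1,s]$ under rule~(1) and in $[s+1,n-2]$ under rule~(2). Under rule~(3) they equal $n-1$, which is larger than~$s$. Opposite vectors receive opposite labels.

Let $x\preceq y$ have labels of the same absolute value. Then they are labeled by the same rule, and we claim that their labels agree. For rules (1) and~(2) this is Lemma~\ref{lem:word}. For rule~(3) and odd $N$ it is Lemma~\ref{lem:sign}. For rule~(3) and even $N$, a word $w(y)$ with $\alt(w(y))\ge N$ would produce at least $N$ sign changes around a circle of length $r<N$. Thus $\alt(w(x))=\alt(w(y))=N-1$, and Lemma~\ref{lem:word} applies again.

We have labeled the barycentric subdivision of the boundary of the crosspolytope as required in Theorem~\ref{thm:fan}, without using the labels~$\pm n$. This is a contradiction.
\end{proof}

\begin{cor}
\label{cor:schrijver}
Let $k\ge2$ and $n\ge 8k-6$. Then $\chi_c(\SG(n,k))=n-2k+2$.
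\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:fan-bound} to the family of stable $k$-sets, with $s=2k-1$. Condition~(i) is Lemma~\ref{lem:stable}(a). Since $n-1>4(2k-2)$, one of any four parts that cover $n-1$ elements has at least $2k-1$ elements. So condition~(ii) follows from Lemma~\ref{lem:stable}(b). This gives $\chi_c(\SG(n,k))\ge n-2k+2$, and the reverse inequality holds because $\chi_c\le\chi$.
\end{proof}

Theorem~\ref{thm:main} for $n=4k-3$ and Corollary~\ref{cor:schrijver} together give:

\begin{cor}
\label{cor:threshold}
For every $k\ge2$ we have $4k-2\le l(k)\le 8k-6$.
\end{cor}

\begin{rem}
The result of Lih and Liu says that $l(2)=6$, which is the lower bound in Corollary~\ref{cor:threshold}. We do not know whether $l(k)=4k-2$ for all~$k$. The first case that our results leave undecided, apart from those settled in~\cite{LihLiu2002}, is~$\SG(11,3)$.
\end{rem}

\section{Kneser graphs with few vertices removed}

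In Section~\ref{sec:construction} stability served two purposes. It excluded all $k$-subsets of $E$ other than~$B$, and it kept candidate colors from being partners. For $n<3k-1$ the first of these already suffices to lower the circular chromatic number.

Let $n=2k+2m-1$ with $m\ge1$, and let $E$ and $B$ be as in Section~\ref{sec:construction}. Let $\KG^-(n,k)$ be obtained from $\KG(n,k)$ by deleting all $k$-subsets of $E$ other than~$B$. This graph lies between $\SG(n,k)$ and $\KG(n,k)$, so its chromatic number is $2m+1$.

\begin{thm}
\label{thm:kneser}
Let $n=2k+2m-1$ with $k,m\ge1$.
\begin{compactenum}[(a)]
\item If $n\le 3k-2$, then $\chi_c(\KG^-(n,k))\le 2m+\frac12$. In this range the deleted vertices make up less than a $(2/3)^{2m}$ proportion of the vertices of $\KG(n,k)$.
\item If $n\ge 5k-2$, then $\chi_c(\KG^-(n,k))=2m+1$.
\end{compactenum}
\end{thm}

\begin{proof}
For~(a) note that $n\le 3k-2$ means $2m<k$. We apply Lemma~\ref{lem:winding} with $q=2$ and any bijection~$\gamma$. Let $S$ be a $k$-set that meets~$D$, and write $a,b,h$ for $a(S),b(S),h(S)$. Suppose that none of its $h$ candidate colors is safe. For $q=2$ this means that each candidate color $c$ itself lies in the set~\eqref{eq:forbidden}. There is one such set for each parity, and each has only $h-1$ elements. So $S$ has candidate colors of both parities.

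The odd candidate colors lie between $2b+1$ and $2m-1$, so there are at most $m-b$ of them. The even ones lie between $2a+2$ and~$2m$, so there are at most $m-a$ of them. Hence $h\le 2m-a-b$, that is, $k\le 2m$. This contradiction shows that $S$ has a safe color, and Lemma~\ref{lem:winding} gives the bound. The proportion of deleted vertices is less than
\[
\binom{2k-1}{k}\Big/\binom{n}{k}=\prod_{j=2k}^{n}\frac{j-k}{j}\le\Bigl(\frac23\Bigr)^{2m}.
\]

For~(b) we apply Theorem~\ref{thm:fan-bound} with $s=2k-1$. Condition~(i) holds because all stable $k$-sets are vertices. A subset of $[n]$ that contains no vertex has at most $k-1$ elements or is contained in~$E$. Since $|E|=2k-1$, at most one of four disjoint such sets has more than $k-1$ elements. Together they cover at most $(2k-1)+3(k-1)=5k-4<n-1$ elements. This verifies condition~(ii).
\end{proof}

\begin{rem}
By Chen's theorem $\chi_c(\KG(n,k))=2m+1$. Theorem~\ref{thm:kneser}(a) shows that for odd $n\le 3k-2$ this equality depends on a single intersecting family, the $k$-subsets of a set of size $2k-1$.
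\end{rem}

\end{document}
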